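# Lyapunov spectra and inequivalence of nonequilibrium ensembles in 2D fluid mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated two-dimensional Navier–Stokes (NS) equations have been conjectured to be statistically equivalent, at large Reynolds number $R$, to reversible (GNS) equations with constant energy or enstrophy. Simulations indicate that the Lyapunov spectra agree as well. We prove that neither property holds in general. For every large even cutoff we construct two large scale forces, independent of $R$. With the first, NS has an attractor whose energy fluctuations persist as $R\to\infty$, and no GNS state has its statistics. With the second, a stable NS steady state is unstable for GNS, which is attracted to a periodic orbit instead. The attractors in these examples are not chaotic.

## 1. Introduction

In equilibrium statistical mechanics one state can be described by several ensembles. The search for a similar freedom in fluid mechanics goes back to She and Jackson [1]. Gallavotti [2] proposed to replace the viscosity by a multiplier that keeps a quadratic quantity constant. He conjectured that the resulting reversible equation has the same stationary statistics as the NS equation when $R\to\infty$.

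The proposal was tested numerically in [3]. Gallavotti, Rondoni and Segre [4] then found that corresponding NS and GNS systems have the same Lyapunov spectra, within numerical error, for truncations with up to 168 real modes. Later simulations concern larger truncations [5,6] and three dimensions [7,8]. The statement for $R\to\infty$ at fixed cutoff is now called Conjecture 1 [6,8,9]. The rigorous results reviewed in [9] are a priori bounds, which do not decide it.

There are also numerical signs of disagreement. An energy conserving shell model can lock onto a fixed point [10], and the energy conserving 3D equations show a phase transition [11]. For the untruncated equation with random forcing, Kuksin proved that the energy remains a nondegenerate random variable in the inviscid limit [12]. His argument relies on the noise.

Here we disprove the conjecture for the deterministic equations of [4]. The starting point is the classical fact, used by Marchioro [13], that enstrophy minus energy controls all modes outside the first Fourier shell. We force the fluid so that it stays near this shell, and derive the dynamics that remains at $R=\infty$. Formal amplitude equations for such condensates were obtained, for a different force, in [14]. Our limit dynamics has a Hopf bifurcation, and its threshold is different for NS and for GNS. No numerical computation is used.

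## 2. NS and GNS equations. Plan of the analysis.

We work on the torus of side $2\pi$, in the dimensionless units of [4], and put $\Lambda=R^2$ and $A=-\Delta$. Let $P$ project on the modes with $|k_1|,|k_2|\le n$; the cutoff of [4] is $N=n+1$. The scalar product $\langle f,g\rangle$ is the spatial mean of $\bar fg$. With $\{f,g\}=f_xg_y-f_yg_x$, the form $\langle f,\{g,h\}\rangle$ is totally antisymmetric on real functions.

For the velocity $(-\psi_y,\psi_x)$ and $G=-\operatorname{curl}\mathbf f$, the equations are
$$A\dot\psi+\Lambda P\{\psi,A\psi\}=-\alpha A^2\psi+G. \tag{1}$$
The NS equation has $\alpha=1$. The equation GNS$_m$ has
$$\alpha=\frac{\langle A^m\psi,\;G-\Lambda\{\psi,A\psi\}\rangle}{\langle\psi,A^{m+2}\psi\rangle} \tag{2}$$
and conserves $Q_m=(2\pi)^2\langle\psi,A^{m+1}\psi\rangle$. The case $m=0$ is the GNS equation of [4], and $m=1$ is the reversible equation of [9]. Lyapunov exponents of GNS$_m$ are computed on a level set of $Q_m$.

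Our forces have the form
$$G=\cos y+\delta\cos x+g'(x)\sin y,\qquad g(x)=K\sin(3x-\chi)-\varepsilon\cos5x. \tag{3}$$
They act on the same six pairs of wave vectors for every $n$. The analysis has three steps.

1. We derive a limit system for $R\to\infty$, which is explicit at $\delta=\varepsilon=0$.
2. We show that it has a supercritical Hopf bifurcation in $K$, and that the Gaussian constraint moves the threshold.
3. We show that the degrees of freedom omitted from the limit system are damped, uniformly in $R$.

## 3. Failure of equivalence between the NS and GNS dynamics

The two conjectures of [4] can be summarized as follows.

**Equivalence Conjectures (EC, EC′).** *As $R\to\infty$, corresponding stationary states of NS and GNS give the same averages to local observables. The GNS energy is fixed by requiring that $\alpha$ have mean $1$ (EC), or that it equal the mean NS energy (EC′).*

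The stationary states in question are those that describe a set of initial data of positive volume. Attracting periodic orbits are explicitly admitted in [9, Sec. II]. Let $E$ be the part of $Q_0$ carried by the modes $|\mathbf k|=1$. It is a local observable, and $E\le Q_m$.

**Theorem.** *Let $n$ be even and sufficiently large. There are forces $G_{\rm I},G_{\rm II}$ of the form (3), independent of $R$, with the following properties. For each integer $m\ge0$ there are $c_0,R_0>0$ such that, for all $R\ge R_0$:*

*(I) With the force $G_{\rm I}$, NS has an asymptotically stable periodic orbit, whose statistics $\mu_R$ gives $E$ a variance at least $c_0$. If $\mu'$ is any probability distribution on any level set of $Q_m$, then*
$$|\mu'(O)-\mu_R(O)|\ge c_0\quad\text{for at least one of }O=Q_m,\ E,\ E^2 .$$

*(II) With the force $G_{\rm II}$, NS has a steady state $\psi_R$ whose Lyapunov exponents are all $\le-c_0$. The same field is a steady state of GNS$_m$, with $\alpha=1$, and as such has two exponents $\ge c_0$. Almost every GNS$_m$ trajectory starting close enough to $\psi_R$, on its level set, converges to an asymptotically stable periodic orbit. On this orbit the largest exponent is $0$, and $\langle\psi,\sin x\rangle$ has variance at least $c_0$.*

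Part (I) excludes every rule for choosing the constraint, and every choice among several GNS attractors. It therefore disproves EC, EC′ and Conjecture 1. If $Q_m$ is matched, the discrepancy concerns the first shell alone. The three observables are homogeneous, with NS averages of order one. So the conclusion is the same if equivalence is read as convergence of ratios, in any units.

Part (II) shows that the spectra can differ on one and the same invariant distribution. It also describes what happens under the procedure of [4], in which GNS is started from the NS attractor.

## 4. The dynamics at infinite Reynolds number and its Hopf bifurcation

### 4.1 Variables and symmetry

Let $V$ be the span of the modes $|\mathbf k|=1$, and $W$ the span of the retained modes with $|\mathbf k|>1$. On $W$ put $H=(A-1)^{-1}$ and $M=AH\ge1$. Write
$$\psi=v+\Lambda^{-1}H\Theta,\quad v\in V,\ \Theta\in W,\qquad T=P\{v,\cdot\},\qquad T_W=P_WTP_W .$$
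Since $\{\psi,A\psi\}=\Lambda^{-1}\{\psi,\Theta\}$, Eq. (1) becomes, with $F=\cos y+\delta\cos x$,
$$\begin{aligned}\dot v&=-P_VT\Theta-\alpha v+F-\Lambda^{-1}P_V\{H\Theta,\Theta\},\\ M\dot\Theta&=-\Lambda\,(T_W\Theta-g'\sin y)-\alpha AM\Theta-P_W\{H\Theta,\Theta\}.\end{aligned} \tag{4}$$
In (2) we have $\langle A^m\psi,\{\psi,A\psi\}\rangle=\langle(A^m-1)\psi,\{\psi,(A-1)\psi\}\rangle=O(\Lambda^{-2})$. Hence, for every $m$ and smoothly in $(v,\Theta,\Lambda^{-1})$,
$$\alpha=\langle v,F\rangle/\langle v,v\rangle+O(\Lambda^{-1}). \tag{5}$$

The operator $J=-M^{-1}T_W$ is skew for $\langle\cdot,M\cdot\rangle$. Call a function *lattice-even* or *lattice-odd* according to the parity of $k_1+k_2$ on its Fourier support. The operator $T$ reverses this parity.

All our equations commute with $\psi(x,y)\mapsto-\psi(x+\pi,\pi-y)$. The fixed space $S$ of this involution is spanned by the lattice-odd functions even in $y$ and the lattice-even functions odd in $y$. In $S$ we can write
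$$v=a\cos X+b\cos y,\qquad X=x-\varphi,\qquad \rho=a/b .$$
The force was chosen so that $T(g/b)=g'\sin y$ for all such $v$. Thus the large term of (4) vanishes exactly when $\Theta-g/b\in\ker T_W$.

### 4.2 The kernel

Let $\mathcal C$ and $\mathcal S$ be the cosine and the sine polynomials of degree $\le n$ in one variable. Put
$$p(y)=\frac{\sin(n+1)y}{\sin y}=\sum_{|k|\le n,\ k\text{ even}}e^{iky}.$$
This function spans the kernel of $P\sin y:\mathcal C\to\mathcal S$.

Regard $p$ as a polynomial in $t=\cos y$. Let $p_j=t^j/j!+\dots$, $0\le j\le n$, be its normalized derivatives, so that $p_n\propto p$ and $dp_j/dt=p_{j-1}$. The functions $\tau_j=-\partial_yp_j$, $1\le j\le n$, are a basis of $\mathcal S$. With $\tau_0=\tau_{n+1}=0$ we have $P(\sin y\,p_j)=\tau_{j+1}$.

Let $e_j\in\mathcal C$ and $\sigma_j\in\mathcal S$ be the bases dual to $p_j$ and $\tau_j$. By duality, $\sigma_j'=e_j$ and $P(\sin y\,\sigma_j)=e_{j-1}$. Let $Y_0\in\mathcal S$ be defined by $Y_0'=1-e_0$.

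We denote by $cc,ss,cs,sc$ the four parity classes in $(X,y)$, the first letter referring to $X$. The operator $T=P(-a\sin X\,\partial_y+b\sin y\,\partial_x)$ exchanges $cc$ with $ss$, and $cs$ with $sc$.

**Lemma 1.** *For $n$ even and small $\rho\ne0$, $\ker T_W=\mathcal K_\rho\oplus\mathbb RY\oplus\mathbb RZ$, where:*

*(a) $\mathcal K_\rho\subset cc$ depends analytically on $\rho$, including at $\rho=0$. The space $\mathcal K_0$ is spanned by $\cos jy$ and $p(y)\cos lX$, $2\le j,l\le n$. The nonzero eigenvalues of $J$ on $cc\oplus ss$ stay away from $0$ as $\rho\to0$.*

*(b) $Y\in cs$ and $Z\in sc$ are lattice-even and satisfy $TY=v_x$, $TZ=v_y$. Explicitly,*
$$Y=Y_\rho(X,y)=Y_0(y)+\sum_{i=1}^n(-1)^{i-1}\rho^i\,p_i(X)\sigma_i(y),\qquad Z=-Y_{1/\rho}(y,X). \tag{6}$$

*Proof.* (a) At $\rho=0$ the kernel in $W\cap cc$ is the space listed. The value $l=1$ is absent because $p$ has nonzero mean, so that $p(y)\cos X\notin W$. This kernel has dimension $2n-2=\dim(W\cap cc)-\dim ss$. Hence $T_W:W\cap cc\to ss$ is onto at $\rho=0$, and so for small $\rho$. Its adjoint is then injective, and the rank on $cc\oplus ss$ is constant. This gives (a).

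(b) We have
$$T\big(p_i(X)\sigma_j(y)\big)=-a\,\tau_{i+1}(X)e_j(y)-b\,\tau_i(X)e_{j-1}(y).$$
For fixed $j-i$ this is a square bidiagonal matrix, with diagonal $-a$ if $j>i$ and $-b$ if $j\le i$. So $T:cs\to sc$ is bijective, and so is its adjoint. An element of $\ker T_W$ in these classes is mapped by $T$ into $V$. It is therefore a combination of $T^{-1}v_x$ and $T^{-1}v_y$. These two functions are lattice-even with mean zero, so they lie in $W$.

Now $TY_0=-a\sin X\,(1-e_0)$, while the image of the sum in (6) telescopes to $-a\sin X\,e_0$. This gives $Y$. Exchanging $X$ and $y$ gives $Z$. ∎

Split $\mathcal K_\rho=\mathcal K^o\oplus\mathcal K^e$ by lattice parity. Then $\mathcal K^o$ and $Y$ lie in $S$, while $\mathcal K^e$ and $Z$ lie in $S^\perp$.

### 4.3 The limit system

Put $\Theta=g/b+\kappa+cY$ with $\kappa\in\mathcal K^o$, and $a=\delta\hat a$. Projecting (4) on the kernel and dropping $O(\Lambda^{-1})$ gives the *limit system* $\dot z=\mathcal X(z)$ for $z=(\hat a,b,\varphi,c,\kappa)$:
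$$\dot{\hat a}=-\alpha\hat a+\cos\varphi,\qquad \dot b=1-\alpha b,\qquad \dot\varphi=c-\frac{\sin\varphi}{\hat a}, \tag{7}$$
$$\big\langle h,\;M\dot\Theta+\alpha AM\Theta+\{H\Theta,\Theta\}\big\rangle=0\qquad\text{for all }h\in\mathcal K^o\oplus\mathbb RY. \tag{8}$$
For NS, $\alpha=1$. For GNS, $\alpha=(b+\delta^2\hat a\cos\varphi)/(b^2+\delta^2\hat a^2)$, and $b^2+\delta^2\hat a^2$ is conserved. By Lemma 1, $\mathcal X$ extends smoothly to $\delta=0$.

Take $\delta=\varepsilon=0$, and set $U=3\varphi-\chi$ and $k_b=K/b$. Then
$$\Theta=k_b\sin(3X+U)+\kappa_3\,p(y)\cos3X+cY_0(y)+\dots,$$
where the dots are the other components in $\mathcal K^o$.

The bracket of two functions even in $y$ is odd in $y$. So, when (8) is tested on $\mathcal K^o$, only $c\,[\,Y_0'(H\Theta)_x-(HY_0)'\Theta_x]$ contributes to the quadratic term. When it is tested on $Y_0$, the quadratic term is $-\langle Y_0',\Theta\,(H\Theta)_x\rangle$. Averaging in $x$, we find that the other components obey decoupled damped linear equations, and that
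$$\begin{aligned}m_0(\dot c+\alpha\gamma_0c)&=\tfrac32\beta_1k_b\,\kappa_3\cos U,\\ m_1(\dot\kappa_3+\alpha\gamma_1\kappa_3)&=3\beta_2k_b\,c\cos U-\tfrac98(\dot k_b+9\alpha k_b)\sin U .\end{aligned}$$

To give the constants, write $e_0=\sum\hat e_ke^{iky}$. All sums below run over even $k$ with $|k|\le n$. Using $\langle 1,p\rangle=1$ and $\langle e_0,p\rangle=0$,
$$m_0=\sum_{k\ne0}\frac{\hat e_k^2}{k^2-1},\qquad m_0\gamma_0=\sum_{k\neq0}\frac{k^2\hat e_k^2}{k^2-1},\qquad m_1=\sum\frac{k^2+9}{k^2+8},\qquad m_1\gamma_1=\sum\frac{(k^2+9)^2}{k^2+8},$$
$$\beta_1=\sum\frac{\hat e_k}{k^2+8},\qquad \beta_2=-\frac18-\sum_{k\ne0}\frac{\hat e_k}{k^2-1}.$$
Lemma A in the Appendix gives $|\hat e_k|\le1$ and $\hat e_k\to(-1)^{k/2}$ as $n\to\infty$. By dominated convergence,
$$m_0\to1,\qquad \beta_1\to\frac{\pi}{4\sqrt2\,\sinh(\sqrt2\pi)}>0,\qquad \beta_2\to\frac\pi2-\frac98>0 .$$
Moreover $4\le\gamma_0\le Cn$, $m_1\sim n$ and $\gamma_1\sim n^2/3$.

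Now set
$$\hat\kappa=\frac{3\beta_1K\kappa_3}{2m_0},\qquad B=\frac{9\beta_1\beta_2K^2}{2m_0m_1},\qquad D=rB,\qquad r=\frac{81}{8\beta_2}.$$
For large $n$, $r$ is bounded and exceeds $20$. The two equations become
$$\dot c=-\alpha\gamma_0c+\frac{\hat\kappa\cos U}{b},\qquad \dot{\hat\kappa}=-\alpha\gamma_1\hat\kappa+\frac1b\Big[Bc\cos U-\frac D3\Big(\alpha-\frac{\dot b}{9b}\Big)\sin U\Big]. \tag{9}$$

### 4.4 The bifurcation

**Lemma 2.** *For large even $n$ and $\delta=\varepsilon=\chi=0$, the equilibrium $z^0=(1,1,0,0,0)$ of the NS limit system undergoes a nondegenerate supercritical Hopf bifurcation as $K$ increases through a value $K_c\le Cn^2$. All other eigenvalues have negative real part.*

*Proof.* We may put $b=1$. At linear order $\hat a$ decouples, with eigenvalue $-1$. Set $\Gamma=1+\gamma_0+\gamma_1$, $B_1=B-\gamma_0\gamma_1$, and
$$q(s)=s^2+(\Gamma-1)s-B_1,\qquad \mathcal P(s)=(s+1)q(s)+D .$$
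If sources $f_\varphi,f_c,f_\kappa$ proportional to $e^{st}$ are added to the linearized equations for $\varphi,c,\hat\kappa$, then
$$\mathcal P(s)\,\varphi=q(s)f_\varphi+(s+\gamma_1)f_c+f_\kappa . \tag{10}$$

We have $\mathcal P(0)=D-B_1>0$. The Routh–Hurwitz quantity $\Gamma(\Gamma-1-B_1)-(D-B_1)$ is affine and decreasing in $K^2$. It vanishes at
$$B=\frac{(\Gamma-1)(1+\gamma_0)(1+\gamma_1)}{\Gamma-1+r}.$$
There $\mathcal P=(s+\Gamma)(s^2+\Omega^2)$ with $\Omega^2=\Gamma-1-B_1=(D-B_1)/\Gamma$, and the pair $\pm i\Omega$ crosses the axis transversally.

Put $\gamma=1+\gamma_0$. Since $\gamma_0/\gamma_1\to0$ as $n\to\infty$,
$$B\sim\gamma\gamma_1,\qquad 1+\Omega^2\sim r\gamma\sim D/\gamma_1,\qquad B_1\sim\gamma_1 . \tag{11}$$
In particular $K_c^2\le Cn^4$.

It remains to compute the cubic coefficient $\ell$ of the normal form $\dot\zeta=s\zeta+\ell|\zeta|^2\zeta$, where $s=i\Omega$ and $\varphi\simeq\operatorname{Re}\zeta$. To first order,
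$$c=\operatorname{Re}\,(1+s)\zeta,\qquad\hat\kappa=\operatorname{Re}\,(s+\gamma_0)(1+s)\zeta .$$
To second order,
$$\hat a-1=-\frac{|\zeta|^2}{4}-\operatorname{Re}\frac{\zeta^2}{4(1+2s)}.$$
The cubic terms in the three equations are
$$\tfrac16\varphi^3+\varphi(\hat a-1),\qquad-\tfrac92\varphi^2\hat\kappa,\qquad-\tfrac92B\varphi^2c+\tfrac32D\varphi^3 .$$
Their coefficients of $|\zeta|^2\zeta$ are
$$f_\varphi=-\frac18\Big(1+\frac1{1+2s}\Big),\qquad f_c=-\frac98\big(3\gamma_0-3\Omega^2+\gamma s\big),\qquad f_\kappa=\frac98\big(D-B(3+s)\big).$$
The coefficient $\ell$ is the right side of (10) divided by $\mathcal P'(s)=2s(s+\Gamma)$.

Each of the three terms in (10) is $O(\gamma_1\gamma\Omega)$. Also $s+\Gamma\sim s+\gamma_1\sim\gamma_1$, and $q(s)=-D/(1+s)\sim\gamma_1(s-1)$. Hence
$$\operatorname{Re}\ell=-\frac98\gamma\,(1+o(1))-\frac1{16}\Big(1+\frac3{1+4\Omega^2}\Big)<0 .\qquad∎$$

From now on $n$ is fixed. We use the Hopf theorem in the following standard form [15]. For every vector field in a smooth family, close enough to the critical one, the equilibrium is stable if the critical pair has negative real part. If the real part is positive, there is a hyperbolic attracting cycle, which shrinks to the equilibrium as the real part tends to $0$. This cycle attracts all nearby points off the stable manifold of the equilibrium.

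### 4.5 The constraint moves the threshold

For $(\delta,\varepsilon,\chi,K)$ near $(0,0,0,K_c)$, the point $z^0$ continues smoothly to an NS equilibrium $z_*$. It has $b_*=1$, $\hat a_*=\cos\varphi_*$ and $c_*=\tan\varphi_*$. At $\delta=\varepsilon=0$, to first order,
$$\hat\kappa_*=\gamma_0\varphi_*,\qquad \tfrac13DU_*=B_1\varphi_* . \tag{12}$$
So $\partial\varphi_*/\partial\chi\ne0$, and we use $\varphi_*$ as a parameter in place of $\chi$.

For $\varepsilon=\chi=0$ the point $z^0$ is an equilibrium for every $\delta$, because $AMg\in sc$ and $\{Hg,g\}=0$. Consequently
$$\chi=O(\varepsilon)\quad\text{when }\varphi_*=0,\text{ uniformly in }\delta . \tag{13}$$

The point $z_*$ is also a GNS equilibrium, with $\alpha=1$. On its level set, $b-1$ and $\alpha-1$ are $\delta^2$ times smooth functions. So the GNS field differs from the NS field on $\{b=1\}$ by $\delta^2$ times a smooth field, and the Hopf theorem applies to it too.

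Let $s^{NS}$ and $s^{GNS}$ be the eigenvalues near $i\Omega$. Let $K_{NS}(\delta,\varepsilon,\varphi_*)$ be the value of $K$ at which $\operatorname{Re}s^{NS}=0$.

**Lemma 3.** *For small $\delta\ne0$ and small $\varepsilon$, there are arbitrarily small $\varphi_*$ such that $\operatorname{Re}s^{GNS}>0$ at $K=K_{NS}$.*

*Proof.* At $K=K_{NS}$ we have $\operatorname{Re}s^{GNS}=\delta^2\Phi(\delta,\varepsilon,\varphi_*)$, with $\Phi$ smooth.

Suppose $\varphi_*=0$. Then the differentials of $\alpha$, $b$ and $\dot b$ at $z_*$ are multiples of $d\hat a$, and the linearized equation for $\hat a$ is closed. Both Jacobians are block triangular, with the same block on $\{d\hat a=0\}$. Hence $\Phi(\delta,\varepsilon,0)=0$.

Next we compute $\Phi(0,0,\varphi_*)$ to second order, from (7) and (9). Tildes denote variations proportional to $e^{st}$. By (7),
$$\tilde\alpha=-(s+1)\tilde b,\qquad \tilde{\hat a}=\hat a_*\tilde b-\frac{\sin\varphi_*}{s+1}\,\tilde\varphi .$$
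The constraint $\tilde b+\delta^2\hat a_*\tilde{\hat a}=0$ gives, to leading order,
$$\tilde b=\delta^2\varphi_*\tilde\varphi/(s+1).$$
By (12), the terms present for GNS and absent for NS are, to leading order,
$$f_\varphi=\varphi_*\tilde b,\qquad f_c=\gamma_0s\,\varphi_*\tilde b,\qquad f_\kappa=\big[\gamma_0\gamma_1s+B_1(1+\tfrac{10}9s)\big]\varphi_*\tilde b .$$
The right side of (10) is then $s(\gamma s+C_1)\varphi_*\tilde b$, where $C_1=\Gamma-1+2\gamma_0\gamma_1+\frac{10}9B_1$.

Dividing by $\mathcal P'(i\Omega)$, the leading term of the shift is
$$s^{GNS}-s^{NS}\simeq\delta^2\varphi_*^2\,\frac{C_1+i\gamma\Omega}{2(1+i\Omega)(\Gamma+i\Omega)} .$$
Its real part has the sign of $C_1(\Gamma-\Omega^2)+\gamma\Omega^2(\Gamma+1)$. This is positive, because $\Gamma-\Omega^2=1+B_1$ and $B_1>0$ by (11).

Thus $\partial^2\Phi/\partial\varphi_*^2>0$ near the origin. Since $\Phi(\delta,\varepsilon,0)=0$, it follows that $\Phi(\delta,\varepsilon,t)+\Phi(\delta,\varepsilon,-t)>0$ for small $t\neq0$. ∎

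## 5. Technical part: finite Reynolds numbers. Stability.

The omitted modes oscillate rapidly and are only weakly damped. This is a normally elliptic singular perturbation problem, cf. [16]. We treat it directly.

### 5.1 Averaging

We use the following form of classical averaging.

**Lemma 4.** *Let the matrices $J(z)$ and $\mathcal B(z)$ be smooth in $z$, with $J(z)$ skew for a smoothly varying scalar product. Suppose that $\operatorname{Re}(\xi,\mathcal B(z_*)\xi)<0$ for every complex eigenvector $\xi$ of $J(z_*)$. If $z(t)$ stays close enough to $z_*$ with small enough velocity, and $\omega$ is large, then*
$$\dot\xi=(\omega J+\mathcal B+o(1))\,\xi$$
*has a quadratic Lyapunov function, depending only on $z$ and $\omega$. It is uniformly equivalent to $|\xi|^2$ and decays at a rate independent of $\omega$.*

*Proof.* Use an orthonormal frame, and put $\mathcal B_t=e^{-tJ}(\mathcal B+\mathcal B^{\mathsf T})e^{tJ}$. At $z_*$ the infinite time average of $\mathcal B_t$ is negative definite. So is the average $\bar{\mathcal B}$ over some finite interval $[0,t_0]$, for all $z$ near $z_*$. Let
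$$\mathcal Q=\int_0^{t_0}(1-t/t_0)\,\mathcal B_t\,dt .$$
Then $\mathcal QJ-J\mathcal Q=\bar{\mathcal B}-\mathcal B_0$. Hence the derivative of $(\xi,(1+\omega^{-1}\mathcal Q)\xi)$ is $(\xi,(\bar{\mathcal B}+O(|\dot z|)+o(1))\xi)$. ∎

### 5.2 The fast modes

The linearization of (4), for variations $(\tilde v,\xi)$, has generator $\Lambda L+\mathcal B+O(\Lambda^{-1})$, where
$$L(\tilde v,\xi)=\big(0,\;J\xi-M^{-1}P_W\{\tilde v,\Theta\}\big),$$
$$\mathcal B(0,\xi)=\big(-P_VT\xi,\;-\alpha A\xi-M^{-1}P_W(\{H\xi,\Theta\}+\{H\Theta,\xi\})\big).$$
Let $\Pi$ be the $M$-orthogonal projection on $\ker J$. The spectral projection of $L$ on its nonzero spectrum gives the *fast component*
$$\xi_f=(1-\Pi)\xi-J^{-1}(1-\Pi)M^{-1}P_W\{\tilde v,\Theta\}.$$
Let $\mathcal B_f$ be the corresponding diagonal block of $\mathcal B$. If $J\xi=i\lambda\xi$ with $\lambda\ne0$, and $\alpha=1$, then
$$\operatorname{Re}\langle\xi,M\mathcal B_f\xi\rangle=-\langle\xi,AM\xi\rangle-\operatorname{Re}\langle\xi,\{H\xi,\Theta\}\rangle+\operatorname{Re}\frac{\langle\xi,\{P_VT\xi,\Theta\}\rangle}{i\lambda}. \tag{14}$$

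Since $\Theta$ is as large as $K$, the sign of (14) is not evident. It is negative because the eigenvectors spread up to the cutoff and are therefore strongly damped. This is a finite dimensional form of enhanced dissipation [17].

**Lemma 5.** *Let $n$ be even and large, $|K|\le2K_c$, $v=\delta\cos x+\cos y$ and $\Theta=K\sin3x$. For small $\delta\ne0$, expression (14) is negative on every eigenvector with $\lambda\neq0$.*

*Proof.* By Lemma 1(a) there is $\lambda_0>0$, independent of $\delta$, such that eigenvectors with $0<|\lambda|<\lambda_0$ lie in $cs\oplus sc$. For them, $\xi$, $P_VT\xi$ and $\Theta$ are odd under $(x,y)\mapsto(-x,-y)$. Both brackets in (14) are then even, so only the first term survives.

For $|\lambda|\ge\lambda_0$, compactness reduces the claim to $\delta=0$. There $P_VT\xi$ depends only on $x$, so the last term of (14) vanishes.

The symmetric part of $\xi\mapsto\{H\xi,\Theta\}$ is $\pm\frac12[\Theta',H]\partial_y$. Its matrix elements join $\mathbf k$ to $\mathbf k'=\mathbf k\pm(3,0)$, and are bounded by $CK/(|\mathbf k||\mathbf k'|)$. Lemma B in the Appendix then gives, with absolute constants,
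$$|\operatorname{Re}\langle\xi,\{H\xi,\Theta\}\rangle|\le CK\sum_{\mathbf k}\frac{|\xi_{\mathbf k}|^2}{|\mathbf k|^2}\le C'Kn^{-3}\langle\xi,A\xi\rangle .$$
Since $K_c\le Cn^2$ and $M\ge1$, the first term of (14) dominates. ∎

Fix a small $\delta>0$, and then a small $\varepsilon>0$. Call the equilibrium with $\varphi_*=0$ and $K=K_{NS}$ the *reference state*. It has the same $v$ as in Lemma 5, and its $\Theta$ differs by $O(\varepsilon)$. So (14) is negative there as well. Below, $\mathcal U$ is a small neighbourhood of the reference state, in $z$ and in the parameters $(\varphi_*,K)$.

### 5.3 Motion in $S$

Write $\Theta=g/b+\kappa+cY+w$, with $w\in\operatorname{ran}J$ expressed in a smooth orthonormal frame. For GNS$_m$, eliminate $b$ by the constraint. Then (4) reads
$$\dot z=\mathcal X(z)+O(|w|+\Lambda^{-1}),\qquad \dot w=\Lambda J(z)w+h(z,w,\Lambda^{-1}),$$
with $h$ smooth. At $w=0$ the differential of $w$ is $\xi_f$. Hence $\partial_wh$ is the restriction of $\mathcal B_f$ at the reference state, and Lemma 4 applies to $w$ in $\mathcal U$.

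Apply three times the substitution $w\mapsto w+\Lambda^{-1}J^{-1}h(z,0,\Lambda^{-1})$. We obtain
$$h(z,0,\Lambda^{-1})=O(\Lambda^{-3}),\qquad \dot z=\mathcal X_\Lambda(z)+O(|w|),\qquad \mathcal X_\Lambda=\mathcal X+O(\Lambda^{-1}),$$
with the same bounds for derivatives.

*Equilibria.* A hyperbolic zero of $\mathcal X$ continues, by the implicit function theorem, to an equilibrium with $w=O(\Lambda^{-4})$. Its linearization is block triangular up to $O(\Lambda^{-3})$. One block tends to $D\mathcal X$, and the other is uniformly contracting. So the number of unstable eigenvalues is preserved, and all real parts stay away from $0$.

*Cycles.* A hyperbolic attracting cycle of $\mathcal X$ continues to a cycle $z_\Lambda$ of $\mathcal X_\Lambda$. The curve $(z_\Lambda,0)$ solves the full system up to $O(\Lambda^{-3})$.

Consider the return map on a ball of radius $\Lambda^{-2}$ in a section through this curve. The linearized flow is uniformly bounded by Lemma 4, and second derivatives of the field are $O(\Lambda)$. So the derivative of the return map is within $O(\Lambda^{-1})$ of a block triangular matrix whose powers decay exponentially, uniformly in $\Lambda$. The map is therefore a contraction in an adapted norm, and it moves the centre by $O(\Lambda^{-3})$. This gives an attracting periodic orbit within $O(\Lambda^{-3})$ of the curve.

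*The unstable manifold.* Suppose that the equilibrium is unstable and the cycle is its Hopf cycle. Measure $z$ and $w$ from the exact equilibrium. In the norm of Lemma 4,
$$\tfrac d{dt}\|w\|\le-c_1\|w\|+C\Lambda^{-3}|z| .$$
Split $z=(z_u,z_s)$ into unstable and stable parts, with adapted norms. In a ball independent of $\Lambda$, the cone $|z_s|\le|z_u|$, $\|w\|\le\Lambda^{-2}|z_u|$ is forward invariant, and $|z_u|$ grows in it.

Hence every nonconstant orbit in the unstable manifold reaches a fixed compact subset of the basin of the limit cycle, with $w=O(\Lambda^{-2})$. Afterwards $z$ follows $\mathcal X_\Lambda$ up to an error $O(\|w\|)$, and $\|w\|$ eventually becomes $O(\Lambda^{-3})$. Since $z_\Lambda$ attracts exponentially, the orbit enters the ball on which the return map contracts. It therefore converges to the periodic orbit.

### 5.4 Perturbations transverse to $S$

**Lemma 6.** *The orbits of Section 5.3 are exponentially stable in the directions $S^\perp$, at a rate independent of large $\Lambda$.*

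*Proof.* By symmetry, $\alpha$ has no variation in these directions. Write $\tilde v=-\eta v_y$. Use as coordinates $\eta$, the fast component $\xi_f$, and $\zeta=\Pi\xi\in\mathcal K^e\oplus\mathbb RZ$. Let $\zeta_Z$ be the coefficient of $Z$ in $\zeta$.

In these coordinates $L$ is block diagonal. It acts as $J$ on $\xi_f$, and as $(\eta,\zeta)\mapsto(0,\eta\,\mathbf d)$ on the rest, where $\mathbf d=\Pi M^{-1}P_W\{v_y,\Theta\}$. The first block is invertible and the second is nilpotent. So a change of variables $1+O(\Lambda^{-1})$ removes the couplings between them, up to $O(\Lambda^{-1})$. Here we use that $(v,\Theta)$ has small first and bounded second time derivatives on our orbits.

Since $TZ=v_y$, the variable $\zeta$ enters $\dot\eta$ through $\zeta_Z$. Put $\hat\eta=\Lambda^{1/2}\eta$. Up to $O(\Lambda^{-1/2})$, the system splits into two blocks, with generators
$$\Lambda J+\mathcal B_f\qquad\text{and}\qquad\Lambda^{1/2}J_1+\mathcal B_1,\qquad J_1(\hat\eta,\zeta)=(\zeta_Z,\hat\eta\,\mathbf d).$$
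The first is covered by Lemmas 4 and 5. We check the hypothesis of Lemma 4 for the second, at the reference state.

At that state $c=0$, so $T\Theta=g'\sin y$. Differentiate this in $y$, and use $\langle Z,T\Theta_y\rangle=-\langle v_y,\Theta_y\rangle=0$. We get
$$\langle Z,MZ\rangle\,\mathbf d_Z=\langle Z,g'\cos y\rangle=\big\langle Z,(3K\sin\chi\,\sin3x+5\varepsilon\sin5x)\cos y\big\rangle .$$
We have $\langle\sigma_i,\sin lx\rangle=0$ for $i>l$, and $\langle\sigma_5,\sin5x\rangle>0$. Also $\langle p_5,\cos y\rangle>0$ for large $n$, by (15) below. So (6) and (13) show that the right side equals
$$-C_2\,\varepsilon\,\delta^{-5}(1+O(\delta^2)),\qquad C_2>0 .$$
Thus $\mathbf d_Z<0$. This is the purpose of the fifth harmonic in (3).

It follows that $J_1$ is skew for the quadratic form
$$|\mathbf d_Z|\,\hat\eta^2+\zeta_Z^2+\big\|\zeta-(\zeta_Z/\mathbf d_Z)\,\mathbf d\big\|_M^2 .$$
Its kernel is $\{0\}\times\mathcal K^e$. Its other eigenvectors lie in the complex span of $(1,0)$ and $(0,\mathbf d)$.

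At the reference state $\Theta$ is lattice-odd and even in $y$. Then $\{v_y,\Theta\}$ is lattice-even, and so is the image under $T$ of the response $J^{-1}(1-\Pi)M^{-1}P_W\{v_y,\Theta\}$. Neither has a component in $V$. Further, $\zeta$ is even in $y$. So its brackets with $\Theta$ in $\mathcal B$ are odd in $y$, and $\Pi$ annihilates them. Therefore
$$\mathcal B_1(\hat\eta,\zeta)=(-\hat\eta,-\Pi A\zeta).$$
The operator $\Pi A$ is positive on the kernel, and it preserves $\mathcal K^e\subset cc$ and $\mathbb RZ\subset sc$. So the form of $\mathcal B_1$ is negative both on $\ker J_1$ and on the span above. Lemma 4 applies. ∎

### 5.5 Proof of the Theorem

The parameters are chosen in the order $n,\delta,\varepsilon,\varphi_*,K$, and $R$ is taken large last. Take $\varphi_*$ as in Lemma 3, so small that the equilibria and the Hopf cycles for $K$ near $K_{NS}$ lie in $\mathcal U$.

(I) Take $K$ slightly above $K_{NS}$. The NS limit system has an attracting cycle on which $b=1$ and $\varphi$ is not constant. By (7), $\hat a$ is not constant either. Hence $E=2\pi^2(1+\delta^2\hat a^2)$ has positive variance on the cycle.

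Sections 5.3 and 5.4 give an asymptotically stable NS orbit converging to this cycle. On it, the variance of $E$ stays bounded below, and $Q_m-E=O(\Lambda^{-2})$.

Let $\mu'$ be carried by $\{Q_m=\bar Q\}$. Suppose that its averages of $Q_m$ and $E$ are within $t$ of those of $\mu_R$. Since $0\le E\le\bar Q$,
$$\operatorname{Var}_{\mu'}E\le\bar Q\,\mu'(\bar Q-E)\le\bar Q\,\big(2t+O(\Lambda^{-2})\big).$$
For small fixed $t$, the two averages of $E^2$ therefore differ by a fixed amount.

(II) Take $K$ slightly below $K_{NS}$, so that $\operatorname{Re}s^{NS}<0<\operatorname{Re}s^{GNS}$. Sections 5.3 and 5.4 give the stable NS state $\psi_R$. Since $Q_m$ is stationary at $\psi_R$, Eq. (2) gives $\alpha=1$ there, and $\psi_R$ is a GNS$_m$ equilibrium.

Applied to GNS$_m$ on the level set of $\psi_R$, the same sections give two exponents $\ge c_0$ and an asymptotically stable periodic orbit. The basin of this orbit is open, and it contains the unstable manifold of $\psi_R$ except for $\psi_R$ itself. Every point close enough to $\psi_R$, and off its local stable manifold, passes near a compact fundamental domain of the unstable manifold. So it belongs to the basin.

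Finally, $\langle\psi,\sin x\rangle=\frac12\delta\hat a\sin\varphi$. Its differential does not vanish on the Hopf eigenvector, so it is not constant on the limit cycle. ∎

## 6. Concluding remarks

**1.** The heuristic argument for equivalence is that $\alpha$ fluctuates ever faster as $R$ grows. In our examples it oscillates on the viscous time scale for all large $R$. A large Reynolds number alone does not produce the separation of time scales.

**2.** Our attractors are steady or periodic, and they may coexist with turbulent ones. We do not decide a version of the conjecture restricted to chaotic attractors, and we do not contradict the simulations of [4]. The Theorem shows that some such restriction is necessary.

**3.** The amplitudes in (3) and the constant $c_0$ depend on $n$, and $c_0$ is small. We have not estimated the least admissible $n$. Odd $n$ and single mode forces are not covered, nor is the limit $n\to\infty$ at fixed $R$ (Conjecture 2 of [9]).

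## Appendix: Two estimates uniform in the cutoff

**Lemma A.** *For even $k$, $|\hat e_k|\le1$. For fixed even $k$, $\hat e_k\to(-1)^{k/2}$ as $n\to\infty$. The coefficients with odd $k$ vanish.*

*Proof.* Let $C_k(t)=\cos ky$, and expand $C_k=\sum_ja_j(k)p_j$. Then $\hat e_k=a_0(k)$, and $a_j(k)=0$ unless $k-j$ is even. Since $p$ is the Chebyshev polynomial $U_n(t)$,
$$p_j=\sum_i\frac{(-1)^i(n-i)!}{4^i\,i!\,n!}\,\frac{t^{j-2i}}{(j-2i)!}\ \longrightarrow\ \frac{t^j}{j!}\qquad(n\to\infty). \tag{15}$$
So $a_0(k)\to C_k(0)$.

For the bound, use
$$C_0=C_1',\qquad C_1=\frac{C_2'}4,\qquad 2C_k=\frac{C_{k+1}'}{k+1}-\frac{C_{k-1}'}{k-1}\quad(k\ge2).$$
For $j<n$ these express $a_j(k)$ through $a_{j+1}(k\pm1)$. The term with $k+1=n+1$ is absent, because $C'_{n+1}\propto p_n$. The numbers $C_k^{(j)}(0)$ obey the same recursion with that term present. They agree with $a_j(k)$ at $j=n$.

After multiplication by $(-1)^{(k-j)/2}$, all coefficients of the recursion are positive, and the numbers $C_k^{(j)}(0)$ become nonnegative. Downward induction in $j$ gives $|a_j(k)|\le|C_k^{(j)}(0)|$. Now take $j=0$. ∎

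**Lemma B.** *Let $v=\cos y$, $n\ge6$, and $J\xi=i\lambda\xi$ with $\lambda\ne0$. Then, with an absolute constant,*
$$\sum_{\mathbf k}|\xi_{\mathbf k}|^2/|\mathbf k|^2\le Cn^{-3}\langle\xi,A\xi\rangle .$$

*Proof.* The operator $J$ preserves the wave number $l$ in $x$, and $\xi$ has no part with $l=0$. Fix $l\ne0$ and write $\xi_{(l,k)}=i^ku_k$. Then
$$u_{k+1}+u_{k-1}=\frac{2\lambda}{l}\Big(1+\frac1{l^2+k^2-1}\Big)u_k,\qquad u_{\pm(n+1)}=0 .$$
If $|l|=1$, the equation at $k=0$ is replaced by $u_0=0$. Since $\sum_k(l^2+k^2)^{-1}\le C$, it suffices to prove
$$\sup_k|u_k|^2\le Cn^{-3}\sum_kk^2|u_k|^2. \tag{16}$$

We may take $u$ real, and even or odd in $k$. Replacing $u_k$ by $(-1)^ku_k$ if necessary, we may take $\lambda/l=\cos\vartheta>0$. Since $M\ge1$, comparison with the free recursion gives $\vartheta\ge\pi/(2n+2)$. For $k\ge1$,
$$u_{k+1}+u_{k-1}-2\cos\vartheta\,u_k=\nu_ku_k,\qquad0\le\nu_k\le2/k^2 .$$
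Let $k_0=\lfloor1/\vartheta\rfloor$, so that $k_0\le3n/4$.

*The range $k\ge k_0$.* The Prüfer variable $\omega_k=u_{k+1}-e^{i\vartheta}u_k$ satisfies
$$\omega_k=e^{-i\vartheta}\omega_{k-1}+\nu_ku_k,\qquad|u_k|\sin\vartheta\le\min(|\omega_{k-1}|,|\omega_k|).$$
We have $\sum_{k>k_0}\nu_k/\sin\vartheta\le2\pi$. So, for $k_0\le k\le n$, the numbers $|\omega_k|$ and $|\omega_n|=|u_n|$ agree up to an absolute factor. Hence $|u_k|\le C|u_n|/\vartheta$ in this range.

*The range $k\le k_0$.* Choose the sign of $u$ so that $u_0,u_1\ge0$. The Wronskian $u_{k+1}\cos k\vartheta-u_k\cos(k+1)\vartheta$ is nonnegative at $k=0$, and its increments are $\nu_ku_k\cos k\vartheta$. By induction, $u_k/\cos k\vartheta$ is nonnegative and nondecreasing up to $k_0$. So $|u_k|\le C|u_n|/\vartheta$ holds for all $k$.

*The lower bound.* For $k\ge n/2$ we have $|u_{k+1}-2u_k+u_{k-1}|\le C\vartheta^2|u_k|$. Multiply by $u_k$ and by the square of a cutoff that vanishes for $k\le n/2$ and equals $1$ for $k\ge3n/4$. Its slope is $O(1/n)=O(\vartheta)$. Summation by parts gives
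$$\sum_{k\ge3n/4}|u_{k+1}-u_k|^2\le C\vartheta^2\sum_{k\ge n/2}u_k^2 .$$
Since $|\omega_k|\le|u_{k+1}-u_k|+\vartheta|u_k|$, it follows that
$$n\,u_n^2\le C\vartheta^2\sum_{k\ge n/2}u_k^2\le C'\vartheta^2n^{-2}\sum_kk^2u_k^2 .$$
Together with $|u_k|\le C|u_n|/\vartheta$, this proves (16). ∎
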